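\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\gC}{\mathfrak g_{\mathbb C}}
\newcommand{\n}{\mathfrak n}
\newcommand{\cH}{\mathscr H}
\newcommand{\cW}{\mathscr W}
\newcommand{\cD}{\mathscr D}
\newcommand{\cB}{\mathscr B}
\newcommand{\E}{\mathrm E}
\newcommand{\dd}{\mathsf d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\whH}{\widehat H}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\title{Positive energy representations of the Virasoro group\\
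without holomorphic induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Neeb and Salmasian that a positive
energy representation of the Virasoro group is a direct integral of
irreducible highest weight representations, with uniquely determined measure
classes and multiplicities. The argument uses only the spectral theory of
two commuting operators and elementary differential calculus.
\end{abstract}

\section{Introduction}

Let $G$ be the simply connected Virasoro group, and let $H\cong\R^2$ be the
subgroup generated by the central line and the rotations. A smooth unitary
representation of $G$ has \emph{positive energy} if the generator of the
rotations is a non-negative operator. The irreducible ones are labelled by
their highest weights, which form a set $\whH_+$ of characters of $H$. This
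set is known explicitly from the classification of unitary highest weight
modules \cite{FQS,GKO} and from their integrability \cite{GW,TL}.

Neeb and Salmasian \cite{NS} proved that an arbitrary positive energy
representation is, in an essentially unique way, a direct integral over
$\whH_+$. They realize it in a space of holomorphic sections over the
Kirillov--Yuriev domain \cite{KY}. This requires Lempert's complex structures
on $G$ \cite{Le}, a theory of holomorphic principal bundles, reproducing
kernels with values in a $C^*$-algebra, and Arveson spectral subspaces.

Here we reprove their theorem (Theorem~\ref{thm-main}) with none of these
tools, and without the integrability theorem. Call a smooth vector
\emph{primary} if it is killed by the generators that lower the energy. A
primary unit vector $w$ has a spectral measure $\mu$ on $\whH$, which we may
take to have compact support. The proof rests on two observations.
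\begin{itemize}
\item[(A)] The function $\varphi_\mu(g)=\la\pi(g)w,w\ra$ depends only on
$\mu$. The reason is that the full rotation is central, so that the Hilbert
space is graded, and each Virasoro generator is bounded on each graded piece.
\item[(B)] The measures $\mu$ that occur, with support in a fixed compact
set, form a weakly closed set on which $\mu\mapsto\varphi_\mu(g)$ is
continuous. The reason is that the derivatives of $\varphi_\mu$ are bounded
in terms of moments of $\mu$.
\end{itemize}
Concentrating $\mu$ at a point of its support produces the irreducible
representations $\pi_\chi$, with functions $\varphi_\chi$. Approximating
$\mu$ by finitely supported measures gives
$\varphi_\mu=\int\varphi_\chi\,d\mu(\chi)$, and the classification follows
from this formula.

Several ingredients are borrowed. From \cite{NS} we keep the reduction to the
action of $H$ on primary vectors, the way such vectors are found at the bottom
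of the spectrum, the view of their matrix coefficients as continuous functions
of the weight, and the final appeal to multiplicity theory.
Lemma~\ref{lem-blocks}(i) is an elementary case of the spectral results of
\cite{NSZ1}, and Lemma~\ref{lem-blocks}(ii) is a qualitative form of the
energy bounds of Goodman and Wallach \cite{GW}. Lemma~\ref{lem-poly} is the
Harish-Chandra projection, as in \cite{Sh}. Lemma~\ref{lem-comm} is the usual
uniqueness argument for unitary evolutions. Lemma~\ref{lem-limit} is an
Arzel\`a--Ascoli argument phrased with ultraproducts \cite{He}; it is akin to
the norm smoothness of smoothing operators in \cite{NSZ2}.

We know of no other proof of the full classification. The existence of direct
integral decompositions can also be obtained from the host $C^*$-algebras of
Neeb, Salmasian and Zellner \cite{NSZ2}, which rely on Nelson's commutator
theorem. For the irreducible case, and for the parallel theory of Virasoro
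nets, see Carpi \cite{Ca}. Zellner \cite[Thm.~2.18]{Ze} showed that continuous
positive energy representations are automatically smooth. We do not use these
results.

Section~\ref{sec-general} contains two lemmas that hold for all connected
Fr\'echet--Lie groups. In Section~\ref{sec-vir} we establish (A) and (B),
construct the direct integrals, and deduce the theorem.

\section{Infinite dimensional Lie groups}
\label{sec-general}

In this section $G$ is a connected Fr\'echet--Lie group with Lie algebra $\g$
and smooth exponential map $x\mapsto e^x$. A map is smooth if its iterated
directional derivatives exist and are jointly continuous \cite{Ha,Ne}.

\subsection{Smooth representations}

Let $(\pi,\cH)$ be a strongly continuous unitary representation of $G$, and
let $\cH^\infty$ be the space of vectors with smooth orbit map. We call $\pi$
\emph{smooth} if $\cH^\infty$ is dense. The derived representation $\dd\pi$ of
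$\gC$ acts on $\cH^\infty$, and we abbreviate $\dd\pi(x_1)\cdots\dd\pi(x_r)$ to
$\dd\pi(x_1\cdots x_r)$. For $v,v'\in\cH^\infty$, the vector
$\dd\pi(x_1\cdots x_r)v$ depends continuously on $(x_1,\dots,x_r)$, and
\[
\la\dd\pi(x)v,v'\ra=-\la v,\dd\pi(\overline x)v'\ra,\qquad
\dd\pi(x)\pi(g)v=\pi(g)\dd\pi(\Ad(g^{-1})x)v .
\]
Bounded operators commuting with $\pi(G)$ preserve $\cH^\infty$ and commute
with $\dd\pi$. Subrepresentations and direct sums of smooth representations
are smooth.

A set $S\subseteq\cH$ \emph{generates} $\pi$ if $\pi(G)S$ is total. In that
case the functions $g\mapsto\la\pi(g)v,v'\ra$, $v,v'\in S$, determine $\pi$ up
to unitary equivalence, since they determine all inner products in $\pi(G)S$.

\subsection{Two lemmas on smooth vectors}

\begin{lem}\label{lem-comm}
Let $(\pi,\cH)$ be smooth and let $Q$ be a bounded operator on $\cH$. Suppose
that
\[
\la Q\,\dd\pi(x)v,v'\ra=-\la Qv,\dd\pi(\overline x)v'\ra
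\qquad(v,v'\in\cH^\infty)
\]
for all $x$ in a total subset of $\gC$. Then $Q$ commutes with $\pi(G)$.
\end{lem}

\begin{proof}
By linearity and continuity the identity holds for all $x\in\g$. Applied to
$\pi(g)v$ and $\pi(g)v'$, it says that the smooth function
$g\mapsto\la Q\pi(g)v,\pi(g)v'\ra$ has zero derivative. Since $G$ is
connected, this function is constant.
\end{proof}

\begin{lem}\label{lem-limit}
For $j\in\N$, let $w_j$ be a smooth vector of a unitary representation
$(\pi_j,\cH_j)$. Suppose that for each $r\ge0$ the function
$\sup_j\|\dd\pi_j(x_1\cdots x_r)w_j\|$ is locally bounded on $\g^r$. Let
$\omega$ be a free ultrafilter on $\N$. Then there is a smooth representation
$(\pi,\cH)$, generated by a vector $w\in\cH^\infty$, such that for
$g,g'\in G$ and $x\in\gC$,
\begin{align}
\la\pi(g)w,w\ra&=\lim_\omega\,\la\pi_j(g)w_j,w_j\ra,\label{eq-lim0}\\
\la\dd\pi(x)\pi(g)w,\pi(g')w\ra
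&=\lim_\omega\,\la\dd\pi_j(x)\pi_j(g)w_j,\pi_j(g')w_j\ra.\label{eq-lim1}
\end{align}
\end{lem}

\begin{proof}
Let $\cB$ be the Banach space of bounded sequences $(v_j)$ with
$v_j\in\cH_j$.

\textbf{Step 1.} We show that $F:G\to\cB$, $F(g):=(\pi_j(g)w_j)_j$, is smooth.
Let $\gamma:U\to G$ be the inverse of a chart, and put
$f_j(u):=\pi_j(\gamma(u))w_j$. For $v\in\cH_j^\infty$, the derivative of
$u\mapsto\pi_j(\gamma(u))v$ in the direction $y$ is
$\pi_j(\gamma(u))\dd\pi_j(x)v$, where $x=\gamma(u)^{-1}\cdot\dd\gamma(u)(y)$.
By induction, $\dd^rf_j(u)(y_1,\dots,y_r)$ is a finite sum of terms
\[
\pi_j(\gamma(u))\,\dd\pi_j(x_1\cdots x_s)w_j,\qquad s\le r,
\]
in which the $x_i\in\g$ are smooth functions of $(u,y_1,\dots,y_r)$
independent of $j$. Hence $\sup_j\|\dd^rf_j\|$ is locally bounded on
$U\times\g^r$. By multilinearity, for $r\geq1$ each point of $U$ has a convex
neighborhood on which
\[
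\|\dd^rf_j(u)(y_1,\dots,y_r)\|\le q(y_1)\cdots q(y_r)\qquad(j\in\N)
\]
for some continuous seminorm $q$. Now apply Taylor's formula. The bounds of
orders $r$ and $r+1$ make the maps $\dd^rf_j$ equicontinuous. The bound of
order $r+2$ makes their difference quotients in $u$ converge to
$\dd^{r+1}f_j$ uniformly in $j$. So $F$ is smooth, and its derivatives are
computed coordinatewise.

\textbf{Step 2.} Form the Hilbert space associated with the semidefinite inner
product $\lim_\omega\la v_j,v_j'\ra$ on $\cB$. The coordinatewise action of
$G$ induces an action on it by unitary operators. Let $w$ be the image of
$(w_j)$, and let $\cH$ be the closed span of its orbit. The orbit map of $w$
is $F$ followed by a linear contraction, so it is smooth. Thus the action on
$\cH$ has a dense space of smooth vectors, and in particular it is strongly
continuous. Equation \eqref{eq-lim0} holds by definition, and
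\eqref{eq-lim1} holds because $F$ is differentiated coordinatewise.
\end{proof}

\section{The Virasoro group}
\label{sec-vir}

From now on $G$ is the simply connected Virasoro group. It is a connected
separable Fr\'echet--Lie group. Its complexified Lie algebra consists of the
series $z\kappa+\sum_{k\in\Z}z_k\ell_k$ with rapidly decreasing coefficients.
Here $\kappa$ is central, $\overline\kappa=-\kappa$,
$\overline{\ell_k}=-\ell_{-k}$, and
\[
[\ell_j,\ell_k]=(j-k)\ell_{j+k}+\delta_{j+k,0}\,(j^3-aj)\kappa .
\]
The real constant $a$ records the normalization of the energy, and we allow
any value. The usual choice is $a=1$. In \cite[\S4]{NS} one has $a=0$,
$\ell_k=-\mathbf d_k$ and $\kappa=2\pi i\mathbf c$.

The elements $r_t:=e^{it\ell_0}$ lift the rotations of the circle. They
satisfy $\Ad(r_t)\ell_k=e^{-ikt}\ell_k$, and $r_{2\pi}$ is central in $G$, as
is each $e^{is\kappa}$. Put $H:=\{e^{is\kappa}r_t:s,t\in\R\}\cong\R^2$. We
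identify $\chi=(c,\lambda)\in\R^2$ with the character
$e^{is\kappa}r_t\mapsto e^{i(sc+t\lambda)}$, so that $\whH=\R^2$. Finally, let
$\n\subseteq\gC$ be the closed span of the $\ell_k$ with $k>0$.

\subsection{Positive energy representations}

Let $(\pi,\cH)$ be a smooth unitary representation of $G$. Define commuting
self-adjoint operators $C$ and $L$ by $\pi(e^{is\kappa}r_t)=e^{isC}e^{itL}$,
and let $\E$ be their joint spectral measure on $\whH$. For $v\in\cH$ put
$\mu_v:=\la\E(\cdot)v,v\ra$. We write $L_k:=\dd\pi(\ell_k)$. Thus $L$ extends
$L_0$, and $\la L_kv,v'\ra=\la v,L_{-k}v'\ra$ on $\cH^\infty$.

\begin{dfn}
The smooth representation $\pi$ has \emph{positive energy} if $L\ge0$.
\end{dfn}

This property passes to subrepresentations and direct sums. Assume that it
holds, and set
\[
P_{m,n}:=\E\big([m,m+1)\times[n,n+1)\big)\qquad(m,n\in\Z).
\]
These projections sum to the identity, and $P_{m,n}=0$ for $n<0$.

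\begin{lem}\label{lem-blocks}
For all $k,m,n\in\Z$ the following hold.
\begin{itemize}
\item[\upshape(i)] $P_{m,n}$ preserves $\cH^\infty$, and
$L_kP_{m,n}=P_{m,n-k}L_k$ on $\cH^\infty$.
\item[\upshape(ii)] $L_kP_{m,n}$ is bounded.
\end{itemize}
\end{lem}

\begin{proof}
(i) The bounded operator $T:=L-\lfloor L\rfloor$ is a Borel function of
$e^{2\pi iL}=\pi(r_{2\pi})$, so it commutes with $\pi(G)$. So does the
spectral projection $Z_m$ of $C$ for $[m,m+1)$. Since
$P_{m,n}=\frac1{2\pi}\int_0^{2\pi}Z_me^{it(\lfloor L\rfloor-n)}dt$, we have
\[
\pi(g)P_{m,n}v=\frac1{2\pi}\int_0^{2\pi}Z_me^{-it(n+T)}\pi(gr_t)v\,dt .
\]
For $v\in\cH^\infty$ the integrand is smooth in $(g,t)$, so the integral is
smooth in $g$. Differentiating at $g=\mathbf 1$ and using
$L_k\pi(r_t)v=e^{ikt}\pi(r_t)L_kv$ gives $L_kP_{m,n}v=P_{m,n-k}L_kv$.

(ii) The case $k=0$ is clear. Fix $m$ and $k>0$, and put
$V_n:=P_{m,n}\cH^\infty$. The maps $L_k:V_n\to V_{n-k}$ and
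$L_{-k}:V_{n-k}\to V_n$ are adjoint to each other, so they have the same norm
$b_n\in[0,\infty]$. We have $b_n=0$ for $n<k$. For $v\in V_n$,
\[
\|L_{-k}v\|^2=\|L_kv\|^2+\big\la\big(2kL+(k^3-ak)C\big)v,v\big\ra ,
\]
and $C$ and $L$ are bounded on $V_n$. Hence $b_n<\infty$ implies
$b_{n+k}<\infty$, and all $b_n$ are finite.
\end{proof}

\begin{prp}\label{prp-inv}
Let $(\pi,\cH)$ have positive energy. If a subspace $\cD\subseteq\cH^\infty$
is invariant under $\pi(H)$ and $\dd\pi(\gC)$, then $\overline\cD$ is
invariant under $\pi(G)$.
\end{prp}

\begin{proof}
Let $Q$ be the orthogonal projection onto $\overline\cD$. It commutes with
$\pi(H)$, hence with $C$ and with all $P_{m,n}$. Let $B$ be the bounded
extension of $P_{m,n-k}L_k$. By Lemma~\ref{lem-blocks}, $B^*$ extends
$P_{m,n}L_{-k}$. Both operators map $\cD$ into $\overline\cD$, so $Q$ commutes
with $B$. Therefore, for $v,v'\in\cH^\infty$,
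\[
\la QP_{m,n-k}L_kv,v'\ra=\la QBv,v'\ra=\la Qv,B^*v'\ra
=\la Qv,P_{m,n}L_{-k}v'\ra .
\]
Summing over $m$ and $n$ gives $\la QL_kv,v'\ra=\la Qv,L_{-k}v'\ra$. Now apply
Lemma~\ref{lem-comm} to the total set $\{\kappa\}\cup\{\ell_k:k\in\Z\}$.
\end{proof}

\subsection{Primary vectors}

Let $(\pi,\cH)$ have positive energy. A vector $w\in\cH^\infty$ is
\emph{primary} if $L_kw=0$ for all $k>0$, or equivalently if
$\dd\pi(\n)w=0$. The space of primary vectors is invariant under $\pi(H)$,
$C$, $L$, the $P_{m,n}$, and the commutant of $\pi(G)$. Let $\cW^\pi$ be its
closure, $\rho^\pi$ the representation of $H$ on $\cW^\pi$, and $\E^\pi$ the
spectral measure of $\rho^\pi$. Invariance under the commutant shows that
$\pi\mapsto\rho^\pi$ preserves direct sums.

\begin{lem}\label{lem-poly}
For each $r\ge0$ there is a continuous $r$-linear map $p_r$ from $\gC^r$ to the
space of polynomials of degree at most $r$ on $\whH$, independent of $\pi$,
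such that
\[
\la\dd\pi(x_1\cdots x_r)w,w'\ra=\la p_r(x_1,\dots,x_r)(C,L)\,w,w'\ra
\]
for all primary vectors $w$ and $w'$.
\end{lem}

\begin{proof}
Put $p_0:=1$. For $r\ge1$ write $x_r=x^-+\alpha\kappa+\beta\ell_0+x^+$ with
$x^+\in\n$ and $x^-\in\overline\n$; these components depend continuously on
$x_r$. The term $x^+$ kills $w$, and $(\alpha C+\beta L)w$ is primary. The
range of $\dd\pi(x^-)$ is orthogonal to $w'$, so moving $x^-$ to the far left
leaves only commutators. We may therefore take
\[
p_r(x_1,\dots,x_r):=(\alpha c+\beta\lambda)\,p_{r-1}(x_1,\dots,x_{r-1})
+\sum_{i<r}p_{r-1}(x_1,\dots,[x_i,x^-],\dots,x_{r-1}).\qedhere
\]
\end{proof}

\begin{dfn}
A compactly supported probability measure on $\whH$ is \emph{admissible} if
it equals $\mu_w$ for a primary unit vector $w$ in some positive energy
representation.
\end{dfn}

The next two propositions are the statements (A) and (B) of the introduction.

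\begin{prp}\label{prp-A}
Let $\mu=\mu_w$ be admissible. Then $\varphi_\mu(g):=\la\pi(g)w,w\ra$ depends
only on $\mu$, and not on the choice of $\pi$ and $w$.
\end{prp}

\begin{proof}
Let $(\pi_1,w_1)$ and $(\pi_2,w_2)$ be two choices. The vectors
$w_\pm:=(w_1,\pm w_2)$ are primary for $\pi:=\pi_1\oplus\pi_2$. Let $\cD$ be
the span of all vectors $\dd\pi(x_1\cdots x_r)\pi(h)w_+$ with $r\ge0$,
$x_i\in\gC$ and $h\in H$. By Lemma~\ref{lem-poly}, with
$p:=p_r(x_1,\dots,x_r)$,
\[
\la\dd\pi(x_1\cdots x_r)\pi(h)w_+,w_-\ra
=\int p(\chi)\chi(h)\,d\mu_{w_1}(\chi)-\int p(\chi)\chi(h)\,d\mu_{w_2}(\chi)=0 .
\]
So $w_-\perp\cD$. Proposition~\ref{prp-inv} gives
$\pi(g)w_+\in\overline\cD$, and hence
\[
0=\la\pi(g)w_+,w_-\ra=\la\pi_1(g)w_1,w_1\ra-\la\pi_2(g)w_2,w_2\ra.\qedhere
\]
\end{proof}

\begin{prp}\label{prp-B}
Let $\mu_j$, $j\in\N$, be admissible measures supported in one compact set
$K$, and suppose that $\mu_j\to\mu$ weakly. Then $\mu$ is admissible, and
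$\varphi_{\mu_j}\to\varphi_\mu$ pointwise.
\end{prp}

\begin{proof}
Choose positive energy representations $\pi_j$ and primary unit vectors $w_j$
with $\mu_{w_j}=\mu_j$. For $x_1,\dots,x_r\in\g$, Lemma~\ref{lem-poly} gives
\[
\|\dd\pi_j(x_1\cdots x_r)w_j\|^2
\le\sup_K\big|p_{2r}(x_r,\dots,x_1,x_1,\dots,x_r)\big| ,
\]
and the right side is continuous on $\g^r$. So each free ultrafilter $\omega$
yields a pair $(\pi,w)$ as in Lemma~\ref{lem-limit}.

By \eqref{eq-lim1}, $\la Lv,v\ra\ge0$ for $v$ in the span of $\pi(G)w$. This
span is dense, lies in the domain of $L$, and is invariant under $e^{itL}$, so
it is a core for $L$ \cite[Thm.~VIII.11]{RS}. Hence $\pi$ has positive energy.
Again by \eqref{eq-lim1}, $L_kw\perp\pi(G)w$ for $k>0$, so $w$ is primary. By
\eqref{eq-lim0} for $g\in H$, the measures $\mu_w$ and $\mu$ have the same
Fourier transform, so they are equal.

Thus $\mu$ is admissible and $\varphi_\mu(g)=\lim_\omega\varphi_{\mu_j}(g)$.
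By Proposition~\ref{prp-A} the left side does not depend on $\omega$, so the
sequence converges.
\end{proof}

\subsection{The set of highest weights}

Let $\Omega$ be the set of $\chi\in\whH$ for which the point mass
$\delta_\chi$ is admissible. For $\chi\in\Omega$, let $(\pi_\chi,\cH_\chi)$ be
a positive energy representation generated by a primary unit vector $v_\chi$
with spectral measure $\delta_\chi$. It is unique up to equivalence by
Proposition~\ref{prp-A}. We write $\varphi_\chi:=\varphi_{\delta_\chi}$.

\begin{prp}\label{prp-adm}
The set $\Omega$ is closed, and $\chi\mapsto\varphi_\chi(g)$ is continuous on
$\Omega$ for each $g\in G$. A compactly supported probability measure $\mu$ is
admissible if and only if $\supp\mu\subseteq\Omega$, and in that case
\begin{equation}\label{eq-int}
\varphi_\mu(g)=\int_\Omega\varphi_\chi(g)\,d\mu(\chi).
\end{equation}
\end{prp}

\begin{proof}
The first sentence is Proposition~\ref{prp-B} for point masses.

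Let $\mu=\mu_w$ be admissible and $\chi\in\supp\mu$. Choose $R$ larger than
the diameter of $\supp\mu$, and put $q_j(\chi'):=(R^2-|\chi'-\chi|^2)^j$. The
vector $q_j(C,L)w$ is primary and nonzero, with spectral measure $q_j^2\mu$.
After normalization these measures converge weakly to $\delta_\chi$. Hence
$\chi\in\Omega$ by Proposition~\ref{prp-B}.

Conversely, let $\supp\mu\subseteq\Omega$. If $\mu=\sum_it_i\delta_{\chi_i}$
is a finite sum, then the primary vector $(\sqrt{t_i}\,v_{\chi_i})_i$ of
$\bigoplus_i\pi_{\chi_i}$ shows that $\mu$ is admissible and that
\eqref{eq-int} holds. In general $\mu$ is a weak limit of such measures
supported in $\supp\mu$. Both assertions pass to the limit, by
Proposition~\ref{prp-B} and the continuity of $\chi\mapsto\varphi_\chi(g)$.
\end{proof}

\begin{prp}\label{prp-compress}
Let $(\pi,\cH)$ have positive energy, and let $P$ be the orthogonal projection
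onto $\cW^\pi$. Then $\cW^\pi$ generates $\pi$, the measure $\E^\pi$ is
supported in $\Omega$, and
\begin{equation}\label{eq-compress}
P\pi(g)\big|_{\cW^\pi}=\int_\Omega\varphi_\chi(g)\,d\E^\pi(\chi)\qquad(g\in G).
\end{equation}
\end{prp}

\begin{proof}
If $P_{m,n}\ne0$ and $n$ is minimal for this $m$, then by
Lemma~\ref{lem-blocks}(i) the nonzero space $P_{m,n}\cH^\infty$ consists of
primary vectors. So every nonzero positive energy representation has a nonzero
primary vector. The subrepresentation on $(\pi(G)\cW^\pi)^\perp$ has none, and
is therefore zero.

A primary vector $w$ is the sum of the primary vectors $P_{m,n}w$. Hence the
primary vectors $w$ with $\supp\mu_w$ compact form a dense subspace of
$\cW^\pi$. For these, Proposition~\ref{prp-adm} gives
$\supp\mu_w\subseteq\Omega$ and
$\la\pi(g)w,w\ra=\int\varphi_\chi(g)\,d\mu_w(\chi)$. Since
$|\varphi_\chi(g)|\le1$, the remaining claims follow by polarization and
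density.
\end{proof}

\begin{prp}\label{prp-irr}
Up to equivalence, the irreducible positive energy representations are exactly
the $\pi_\chi$, $\chi\in\Omega$. In $\pi_\chi$ the operator $L$ has discrete
spectrum, and its lowest eigenspace is $\C v_\chi$. Thus $\pi_\chi$ has highest
weight $\chi$, and $\Omega=\whH_+$.
\end{prp}

\begin{proof}
By \eqref{eq-compress}, $P\pi_\chi(g)v_\chi=\varphi_\chi(g)v_\chi$, so
$\cW^{\pi_\chi}=\C v_\chi$. The commutant of $\pi_\chi(G)$ preserves this
line, and $v_\chi$ generates, so $\pi_\chi$ is irreducible.

Now let $\pi$ be any irreducible positive energy representation. By Schur's
lemma $C$ and $L-\lfloor L\rfloor$ are scalars, so the nonzero $P_{m,n}$ are
the eigenprojections of $L$. On the lowest eigenspace $H$ acts by a character
$\chi$, and the primary vectors in that space are dense in it. Hence
$\chi\in\Omega$ and $\pi\cong\pi_\chi$, and the lowest eigenspace is the line
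$\cW^\pi$.
\end{proof}

\subsection{Direct integrals and the classification}
\label{sec-dirint}

For $g\in G$, consider the section $\mathbf e_g(\chi):=\pi_\chi(g)v_\chi$ of
the family $(\cH_\chi)_{\chi\in\whH_+}$. The functions
$\la\mathbf e_g(\chi),\mathbf e_{g'}(\chi)\ra=\varphi_\chi(g'^{-1}g)$ are
continuous in $\chi$. As $g$ runs through a countable dense subset of $G$, the
vectors $\mathbf e_g(\chi)$ are total in each $\cH_\chi$. So we obtain a
measurable field of Hilbert spaces \cite[Part~II, Ch.~1]{Di}, in which a
section is measurable when its inner product with every $\mathbf e_g$ is
measurable. The operator fields $\chi\mapsto\pi_\chi(g)$ are measurable, since
they permute the sections $\mathbf e_{g'}$.

For a finite positive Borel measure $\mu$ on $\whH_+$, define
\[
\cH_\mu:=\int^\oplus_{\whH_+}\cH_\chi\,d\mu(\chi),\qquad
\pi_\mu(g):=\int^\oplus_{\whH_+}\pi_\chi(g)\,d\mu(\chi).
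\]
This is the representation $\pi_\mu$ of \cite[\S4.5]{NS}. Indeed, the kernel
sections that define measurability there are the $\mathbf e_g$ multiplied by
nowhere vanishing continuous functions of $\chi$. Let $\rho_\mu$ be the
representation of $H$ on $L^2(\mu)$ in which $h$ acts as multiplication by
$\chi\mapsto\chi(h)$.

\begin{prp}\label{prp-pimu}
The representation $\pi_\mu$ is smooth and of positive energy, and
$\rho^{\pi_\mu}\cong\rho_\mu$.
\end{prp}

\begin{proof}
A countable Borel partition of $\whH_+$ splits both $\pi_\mu$ and $\rho_\mu$
into direct sums. So we may assume that $\mu$ is a probability measure with
compact support.

The section $\mathbf e:=\mathbf e_{\mathbf 1}$ generates $\pi_\mu$. Indeed, if
$\xi\perp\pi_\mu(gh)\mathbf e$ for all $g\in G$ and $h\in H$, then
\[
\int\chi(h)\,\la\mathbf e_g(\chi),\xi(\chi)\ra\,d\mu(\chi)=0 .
\]
By injectivity of the Fourier transform,
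$\la\mathbf e_g(\chi),\xi(\chi)\ra=0$ almost everywhere for each $g$. Letting
$g$ run through a countable dense set gives $\xi=0$.

By Proposition~\ref{prp-adm}, $\mu=\mu_w$ for a primary unit vector $w$ in a
positive energy representation, and
$\la\pi_\mu(g)\mathbf e,\mathbf e\ra=\varphi_\mu(g)$. So $\pi_\mu$ is
equivalent to the representation generated by $w$, with $\mathbf e$
corresponding to $w$. In particular $\pi_\mu$ is smooth and of positive
energy, and $\mathbf e$ is primary.

The vectors $P\pi_\mu(g)\mathbf e$ are total in $\cW^{\pi_\mu}$. By
\eqref{eq-compress} they lie in the closed span of $\pi_\mu(H)\mathbf e$. Hence
$\mathbf e$ is a cyclic vector for $\rho^{\pi_\mu}$. Its spectral measure is
$\mu$, so $\rho^{\pi_\mu}\cong\rho_\mu$.
\end{proof}

We need one more standard fact, the Hahn--Hellinger theorem \cite[Ch.~7]{BS}.
It says that a unitary representation of $H\cong\R^2$ on a separable Hilbert
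space is equivalent to $\bigoplus_{n\in\N\cup\{\infty\}}n\rho_{\mu_n}$, for
mutually singular finite Borel measures $\mu_n$ on $\whH$ (possibly zero), and
that these measures are unique up to equivalence.

\begin{thm}\label{thm-main}
\leavevmode
\begin{itemize}
\item[\upshape(i)] The map $\pi\mapsto\rho^\pi$ is a bijection, on equivalence
classes, from the positive energy representations of $G$ to the unitary
representations of $H$ with spectral measure supported in $\whH_+$. Every
positive energy representation is a direct sum of representations $\pi_\mu$.
\item[\upshape(ii)] If $(\pi,\cH)$ has positive energy and $\cH$ is separable,
then
\begin{equation}\label{eq-main}
\pi\cong\pi_{\mu_1}\oplus2\pi_{\mu_2}\oplus3\pi_{\mu_3}\oplus\cdots
\oplus\infty\,\pi_{\mu_\infty}
\end{equation}
for mutually singular finite positive measures $\mu_n$ on $\whH_+$, and $\pi$
determines each $\mu_n$ up to equivalence.
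\end{itemize}
\end{thm}

\begin{proof}
(i) By Propositions~\ref{prp-compress} and~\ref{prp-irr}, $\E^\pi$ is supported
in $\whH_+$. A unitary equivalence $u$ from $\rho^\pi$ to $\rho^{\pi'}$
intertwines the spectral measures, so \eqref{eq-compress} gives
\[
\la\pi(g)w,w'\ra=\la\pi'(g)uw,uw'\ra\qquad(g\in G,\ w,w'\in\cW^\pi).
\]
Since $\cW^\pi$ generates $\pi$ and $\cW^{\pi'}$ generates $\pi'$, we obtain
$\pi\cong\pi'$. This proves injectivity.

A unitary representation of $H$ with spectral measure supported in $\whH_+$
is a direct sum of cyclic representations $\rho_{\nu_i}$, with $\nu_i$ finite
measures on $\whH_+$. By Proposition~\ref{prp-pimu} it is the image of
$\bigoplus_i\pi_{\nu_i}$. This proves surjectivity and the last assertion.

(ii) By (i) and Proposition~\ref{prp-pimu}, the equivalence \eqref{eq-main}
holds if and only if $\rho^\pi\cong\bigoplus_nn\rho_{\mu_n}$. Existence and
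uniqueness of the $\mu_n$ therefore follow from the Hahn--Hellinger theorem.
The measures it provides are supported in $\whH_+$ because $\E^\pi$ is.
\end{proof}

\begin{rmk}
Part (ii) is the main theorem of \cite{NS}. Separability is implicit in the
statement given there, since the right side of \eqref{eq-main} acts on a
separable space. Part (i) covers arbitrary Hilbert spaces.
\end{rmk}

\end{document}
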